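\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rek}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cc}[1]{\mathcal{#1}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Hc}{\mathrm{H}_{\mathrm{c}}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tZ}{\widetilde{Z}}

\begin{document}

\title{Hodge numbers of Kloosterman and Airy moments via pole orders}
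\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using irregular Hodge theory, Qin gave formulas for the Hodge numbers of the motives $\rM_{n+1}^k(\Kl)$ of Kloosterman moments when $\gcd(k,n+1)=1$ or $n=2$. We give a short proof by Griffiths' method of pole orders, applied to a nodal hypersurface in a torus. One argument covers all $n$ and $k$. It also shows that the formula in the coprime case needs a correction term exactly when some sum of $k$ roots of unity of order dividing $n+1$ vanishes. The formula for Airy moments follows from the same count, with the analogous restriction.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\psi$ be a nontrivial additive character of $\bb{F}_q$. The Kloosterman sum in $n$ variables at $a\in\bb{F}_q^\times$ is
\[
\sum_{x_0x_1\cdots x_n=a}\psi(x_0+x_1+\dots+x_n).
\]
Up to sign, it is the trace function of Deligne's sheaf $\Kl_{n+1}$. Summing the trace function of $\Sym^k\Kl_{n+1}$ over $a$ gives the $k$-th symmetric power moment, whose local $L$-functions were studied by Fu and Wan \cite{FW05,FW08}.

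Fres\'an, Sabbah, and Yu \cite{FSY} attached to these moments a pure motive $\rM_{n+1}^k(\Kl)$ of weight $nk+1$. For $n=1$ they found that its Hodge numbers are at most $1$, and deduced the functional equation of its $L$-function. For $n\geq2$, the Airy sums $\sum_x\psi(x^{n+1}-ax)$ lead in the same way to objects $\rM_n^k(\Ai)$ of weight $k+1$, whose Hodge numbers have rational indices. Sabbah and Yu \cite{SY} introduced them and treated the case $n=2$.

Qin \cite{Qin} extended both calculations to higher $n$. His proof determines the formal structure of the symmetric powers of the corresponding connections, constructs bases of their de Rham and middle de Rham cohomology, and locates these bases in the irregular Hodge filtration. The motives $\rM_3^k(\Kl)$ with $3\mid k$ need a second argument, based on Fourier transforms of mixed Hodge modules. The proof below needs none of these steps.

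\subsection{Main theorem}
For $m\geq2$, define integers $c_m(p,k)$, which are zero for $p<0$, by
\begin{equation}\label{eq:c}
\sum_{p,k\geq0}c_m(p,k)\,t^px^k=\frac{1-t}{(1-t^m)(1-x)(1-tx)\cdots(1-t^{m-1}x)}.
\end{equation}
Let $\mu_m$ be the group of complex $m$-th roots of unity, and put
\[
\Sigma_m^k=\{x\in\mu_m^k\mid x_1+\dots+x_k=0\}.
\]
The group $\mu_m$ acts by scaling on the set of multisets $\Sigma_m^k/S_k$. Let $\delta_m^k$ be the number of orbits whose stabilizer has order dividing $\lceil(m-1)k/2\rceil$.

\begin{thm}\label{thm:Kl}
Let $n,k\geq1$ and $p\leq\frac{nk+1}{2}$. The Hodge numbers of $\rM_{n+1}^k(\Kl)$ are
\[
h^{p,nk+1-p}=h^{nk+1-p,p}=c_{n+1}(p-n-1,k)-
\begin{cases}
\delta_{n+1}^k&\text{if }p=\lceil nk/2\rceil,\\
0&\text{otherwise.}
\end{cases}
\]
\end{thm}

The two cases of \cite[Thm.\,1.2]{Qin} are the following specializations.

\begin{cor}\label{cor:Kl}\leavevmode
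\begin{enumerate}
\item Suppose that $\gcd(k,n+1)=1$. Then $\delta_{n+1}^k=\#(\Sigma_{n+1}^k/S_k)/(n+1)$. Hence the formula
\begin{equation}\label{eq:Qin}
h^{p,nk+1-p}=[t^px^k]\ \frac{(1-t)\,t^{n+1}}{(1-t^{n+1})(1-x)(1-tx)\cdots(1-t^nx)}
\end{equation}
holds for all $p\leq\frac{nk+1}2$ if and only if $\Sigma_{n+1}^k$ is empty. This is automatic if $n+1$ is a prime power.
\item Suppose that $n=2$ and $3\mid k$. For $0\leq p\leq k$, with $\delta_{p,k}$ the Kronecker symbol,
\[
h^{p,2k+1-p}=\Bigl\lfloor\frac p6\Bigr\rfloor-\delta_{p,k}+
\begin{cases}
1&\text{if }p\equiv3,5\pmod 6,\\
0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{cor}

\begin{rek}\label{rek:compare}
The corollary differs from the printed statement of \cite[Thm.\,1.2]{Qin} in two places.

First, \eqref{eq:Qin} is asserted there whenever $\gcd(k,n+1)=1$. The proof uses that coprimality forces $\Sigma_{n+1}^k=\varnothing$ \cite[\S4.1.2]{Qin}. This fails for $n=k=5$, because the two square roots of $1$ and the three cube roots of $1$ add up to zero. In that case $\#(\Sigma_6^5/S_5)=6$, and $h^{13,13}$ is $1$, whereas \eqref{eq:Qin} gives $2$. As an independent check, the dimension formula of \cite[\S2.2.3]{Qin} gives $(252-6)/6-20=21$, while \eqref{eq:Qin} and Hodge symmetry give $22$. In general, $\Sigma_m^k$ is nonempty exactly when $k$ is a sum of primes dividing $m$, with repetitions allowed \cite{LL}. The analogue of the condition $\Sigma_{n+1}^k=\varnothing$ in positive characteristic is the hypothesis under which Haessig and Sperber \cite{HS} bound the Newton polygon.

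Second, the term $-\delta_{p,k}$ is missing there for $p\equiv3\pmod6$. This is a misprint: the formula proved in \cite[\S5.2.3]{Qin} is the one above.
\end{rek}

For Airy moments we obtain \cite[Thm.\,1.4]{Qin} in every case in which it is true.

\begin{thm}\label{thm:Ai}
Let $n\geq2$ and $\gcd(k,n)=1$.
\begin{enumerate}
\item Suppose that $\Sigma_n^k$ is empty, which is automatic if $n$ is a prime power. Then $\rM_n^k(\Ai)$ has Hodge numbers
\[
h^{\frac{p+n+k}{n+1},\frac{nk+1-p}{n+1}}=c_n(p,k)\qquad(0\leq p\leq nk-n-k+1),
\]
and all its other Hodge numbers vanish.
\item If $\Sigma_n^k$ is nonempty, these formulas cannot all hold: the sum of their right-hand sides exceeds the dimension of $\rM_n^k(\Ai)$.
\end{enumerate}
\end{thm}

We do not compute the individual Hodge numbers in the second case.

\subsection{Sketch of the proof}
The motive $\rM_{n+1}^k(\Kl)$ is cut out of the cohomology of a hypersurface $\{g=0\}$ in a torus of dimension $nk$. The critical locus of $g$ is $\mu_{n+1}^k$, and the hypersurface has a node at each point of $\Sigma_{n+1}^k$.
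\begin{itemize}
\item By Hodge symmetry, we only need the upper half of the Hodge filtration. In cohomology with compact support, the part of lower weight is Hodge--Tate and does not meet this half. So we never have to compute that part.
\item The upper half is given by rational forms with denominator $g^p$, where $p\leq\lceil nk/2\rceil$. The nodes matter only for the last value of $p$, where the numerator must vanish at them.
\item Restricting numerators to the critical locus turns each graded piece into a cokernel of multiplication by $x_1+\dots+x_k$ on symmetric functions on $\mu_{n+1}^k$. Counting monomials gives \eqref{eq:c}.
\item The same cokernels, with $\mu_n$ in place of $\mu_{n+1}$, make up the symmetric part of the Jacobian ring of the weighted homogeneous polynomial that defines $\rM_n^k(\Ai)$.
\end{itemize}

The method of pole orders is due to Griffiths \cite{Gr}. Nondegenerate hypersurfaces in tori were treated by Danilov--Khovanskii \cite{DK} and Batyrev \cite{Ba}, and equivariantly by Stapledon \cite{Sta}. Proposition~\ref{prop:pole}, which we prove directly, is a toric counterpart with compact supports of results of Dimca--Saito--Wotzlaw \cite{DSW} on nodal hypersurfaces; see also Musta\c{t}\u{a}--Popa \cite{MP} for the use of the blow-up. Toric compactifications adapted to $g$ already appear in \cite{FSY,Qin}. The graded operator of Section~\ref{sec:count} and the series \eqref{eq:c} come from \cite[\S4.1]{Qin}, and the action of $\mathfrak{sl}_2$ from \cite{FW08}. No result of \cite{Qin} is used in the proofs.

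\subsection{Organization of the paper}
Section~\ref{sec:geometry} describes the hypersurface and its compactification. Section~\ref{sec:motives} recalls the Hodge realizations and states the Hodge theory that we quote. Section~\ref{sec:count} contains the linear algebra, and Section~\ref{sec:hodge} proves the theorems.

\section{Properties of the Kloosterman hypersurface}\label{sec:geometry}

We work over $\bb{C}$. For Kloosterman moments we write
\[
m=n+1,\qquad d=nk,\qquad e=\lceil d/2\rceil,\qquad\Sigma=\Sigma_m^k.
\]
If $d=1$, the motive is zero \cite[Thm.\,1.8]{FSY}, and so are the numbers in Theorem~\ref{thm:Kl}. We therefore assume $d\geq2$.

Let $T$ be the $d$-dimensional torus with coordinates $y_{i,j}$, for $1\leq i\leq k$ and $0\leq j\leq n$, subject to $y_{i,0}\cdots y_{i,n}=1$ for each $i$. Put
\[
g=\sum_{i,j}y_{i,j},\qquad\cc{K}=\{g=0\}\subset T.
\]
The group $G=S_k\times\mu_m$ acts on $T$ and $\cc{K}$: the first factor permutes the index $i$, and the second scales all coordinates. Let $\Lambda^r$ be the space of translation-invariant $r$-forms on $T$, and let $\omega$ generate $\Lambda^d$. Then $G$ acts on $\omega$ by the character $\chi(\sigma,\zeta)=\mathrm{sign}(\sigma)^n$.

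\subsection{The critical locus}
Let $L_s\subset\cc{O}(T)$ be the space of polynomials of degree at most $s$ in the $y_{i,j}$, with $L_s=0$ for $s<0$. Let $J$ be the space of derivatives $\xi g$, where $\xi$ runs over the invariant vector fields. It is spanned by the differences $y_{i,j}-y_{i,j'}$.

Embed $\mu_m^k$ in $T$ by $y_{i,j}=x_i$. On this subset $g=m\ell$, where
\[
\ell=x_1+\dots+x_k.
\]
A monomial $x_1^{a_1}\cdots x_k^{a_k}$ is called \emph{reduced} if $0\leq a_i<m$ for all $i$. The reduced monomials are the characters of $\mu_m^k$, so they form a basis of the functions on it.

\begin{lem}\label{lem:critical}\leavevmode
\begin{enumerate}
\item The singular locus of $\cc{K}$ is $\Sigma$, and it consists of nodes.
\item The restriction map from $L_s$ to functions on $\mu_m^k$ has kernel $JL_{s-1}$. Its image is spanned by the reduced monomials of degree at most $s$.
\end{enumerate}
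\end{lem}

\begin{proof}
\textbf{1.} The common zero locus of $J$ is $\mu_m^k$, which meets $\cc{K}$ in $\Sigma$. Near $x\in\mu_m^k$, write $y_{i,j}=x_i\exp(u_{i,j})$ with $\sum_ju_{i,j}=0$. The quadratic part of $g$ is $\frac12\sum_ix_i\sum_ju_{i,j}^2$, which is nondegenerate on this subspace.

\textbf{2.} The space $JL_{s-1}$ restricts to zero. Modulo this space, any factor $y_{i,j}$ of a monomial of degree at most $s$ can be replaced by any $y_{i,j'}$. In particular, a factor $y_{i,0}^m$ can be replaced by $y_{i,0}\cdots y_{i,n}=1$. So $L_s/JL_{s-1}$ is spanned by the monomials $\prod_iy_{i,0}^{a_i}$ with $a_i<m$ and $\sum a_i\leq s$. Their restrictions are linearly independent.
\end{proof}

\subsection{A compactification}
Let $\Delta$ be the Newton polytope of $g$, and let $X$ be a projective $(T\rtimes S_k)$-equivariant resolution of the toric variety of $\Delta$. Since $\mu_m$ acts by translations, $G$ acts on $X$. Let $D=X\setminus T$, and let $Z$ be the closure of $\cc{K}$ in $X$. Recall that $\Omega_X^r(\log D)=\Lambda^r\otimes\cc{O}_X$; in particular $-D$ is a canonical divisor. See \cite{CLS} for toric geometry.

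\begin{lem}\label{lem:toric}\leavevmode
\begin{enumerate}
\item Near $D$, the hypersurface $Z$ is smooth and $Z+D$ has simple normal crossings. The intersection of $Z$ with a torus orbit in $D$ is empty or isomorphic to the complement of a hyperplane arrangement in an affine space.
\item For $s\geq1$, the sheaf $\cc{O}_X(sZ-D)$ has no higher cohomology, and its space of sections is $g^{-s}L_{s-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Each point $a$ of the real character space of $T$ is represented by a unique array of exponents $(a_{i,j})$ with $\min_ja_{i,j}=0$ for all $i$. This array is integral if $a$ is a lattice point. Put $|a|=\sum a_{i,j}$. For each $i$, the exponents of $y_{i,0},\dots,y_{i,n}$ have barycenter $0$, so $\Delta=\{|a|\leq1\}$. Thus $0$ is an interior point, and the lattice points in the interior of $s\Delta$ are the exponents of the monomials in $L_{s-1}$.

View $g$ as a section of the nef and big line bundle $\cc{L}$ on $X$ defined by $\Delta$. Its restriction to an orbit $O\subset D$ is given by the sum of those $y_{i,j}$ that lie on a certain proper face of $\Delta$. This face does not contain $0$, so for each $i$ it omits some $y_{i,j}$. The monomials on the face are therefore part of a basis of the character lattice. Dividing by one of them, we get the equation
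\[
1+u_1+\dots+u_r=0,
\]
where $r\geq0$ and $u_1,\dots,u_r$ are part of a coordinate system on the torus $O$. So the zero scheme of the section is transverse to every orbit in $D$. It therefore equals $Z$, and the first statement follows.

Multiplication by $g^s$ identifies $\cc{O}_X(sZ-D)$ with $\cc{L}^{\otimes s}(-D)$. This sheaf has no higher cohomology by the Kawamata--Viehweg theorem, and its sections are spanned by the monomials interior to $s\Delta$.
\end{proof}

Let $\pi\colon\tX\to X$ be the blow-up of $\Sigma$, with exceptional divisor $E$. Put
\[
B=D+E,\qquad\tZ=\pi^*Z-2E.
\]
By the two lemmas, $\tZ$ is smooth, $B+\tZ$ has simple normal crossings, and $\tZ\cap E$ is a disjoint union of smooth quadrics. We have $\tX\setminus B=T\setminus\Sigma$ and $\tZ\setminus B=\cc{K}\setminus\Sigma$.

\section{Motives and mixed Hodge structures}\label{sec:motives}

\subsection{Preliminaries on mixed Hodge structures}
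We use the following facts from Deligne's theory \cite{De}; see also \cite[\S1]{DK} and \cite{PS}. The group $\Hc^i$ of a variety has weights at most $i$. The long exact sequence of a closed subvariety and its complement is a sequence of mixed Hodge structures, and the functors $F^r$ and $\gr^W_r$ are exact. If $Y$ is smooth and projective and $C\subset Y$ is a simple normal crossing divisor, then
\begin{equation}\label{eq:Deligne}
\bb{H}^i\bigl(Y,\Omega_Y^{\geq r}(\log C)(-C)\bigr)=F^r\Hc^i(Y\setminus C).
\end{equation}

A mixed Hodge structure is \emph{Hodge--Tate} if all its Hodge types are of the form $(j,j)$. This property passes to subquotients and extensions. Hence $\Hc^*$ is Hodge--Tate for any variety stratified by smooth quadrics and complements of hyperplane arrangements.

\subsection{The Hodge structure attached to Kloosterman moments}
The Hodge realization of $\rM_{n+1}^k(\Kl)$ is
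\begin{equation}\label{eq:M}
M=\bigl(\gr^W_{d-1}\Hc^{d-1}(\cc{K})\bigr)^\chi(-1),
\end{equation}
where the superscript denotes the $\chi$-isotypic part. This is the description of the motive in \cite[(3.1)]{FSY}. It agrees with the middle cohomology of $\Sym^k\Kl_{n+1}$ by \cite[Thm.\,3.8]{FSY}. For $p\geq0$, consider the complex
\[
\cc{F}_p=\Omega_{\tX}^{\geq d+1-p}\bigl(\log(B+\tZ)\bigr)(-B).
\]

\begin{prop}\label{prop:residue}
For $0\leq p\leq e$, the residue along $\tZ$ induces isomorphisms
\[
\bb{H}^d(\tX,\cc{F}_p)^\chi\simeq F^{d+1-p}M,
\]
compatible with the inclusions $\cc{F}_{p-1}\subset\cc{F}_p$.
\end{prop}

\begin{proof}
Put $r=d+1-p$. Then $2r\geq d+1$, and so $r\geq2$. The residue sequence
\[
0\to\Omega_{\tX}^{\geq r}(\log B)(-B)\to\cc{F}_p\to\Omega_{\tZ}^{\geq r-1}(\log B|_{\tZ})(-B|_{\tZ})[-1]\to0
\]
and \eqref{eq:Deligne} give a $G$-equivariant exact sequence
\[
F^r\Hc^d(T\setminus\Sigma)\to\bb{H}^d(\tX,\cc{F}_p)\to F^{r-1}\Hc^{d-1}(\cc{K}\setminus\Sigma)\to F^r\Hc^{d+1}(T\setminus\Sigma).
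\]
Removing a finite set does not change $\Hc^i$ for $i\geq2$. Since $\Hc^d(T)=\bb{Q}(0)$ and $\Hc^{d+1}(T)=\bb{Q}(-1)^d$, the outer terms vanish.

Next consider the exact sequence
\[
\rH^{d-2}(\tZ\cap B)\to\Hc^{d-1}(\cc{K}\setminus\Sigma)\to\rH^{d-1}(\tZ).
\]
The last term is pure of weight $d-1$. The first is Hodge--Tate, by Lemma~\ref{lem:toric} and the description of $\tZ\cap E$. So the part $W_{d-2}$ of the middle term is Hodge--Tate. As $2(r-1)>d-2$, it meets $F^{r-1}$ in zero, and
\[
F^{r-1}\Hc^{d-1}(\cc{K}\setminus\Sigma)=F^{r-1}\gr^W_{d-1}\Hc^{d-1}(\cc{K}\setminus\Sigma)=F^{r-1}\gr^W_{d-1}\Hc^{d-1}(\cc{K}).
\]
The second equality holds because $\Sigma$ only contributes in weight $0<d-1$. Now take $\chi$-isotypic parts.
\end{proof}

\subsection{The Hodge structure attached to Airy moments}\label{subsec:Airy}
Let $n\geq2$ and
\[
f=\sum_{i=1}^k\Bigl(\frac{x_i^{n+1}}{n+1}-zx_i\Bigr)\colon\bb{A}^{k+1}\to\bb{A}^1.
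\]
The Hodge realization of $\rM_n^k(\Ai)$ is the part of weight $k+1$ in the sign component, for $S_k$, of the exponential mixed Hodge structure $\rH^{k+1}(\bb{A}^{k+1},f)$ \cite[Thm.\,6.17]{SY}. We recall what this means in classical terms.

The polynomial $f$ is weighted homogeneous of degree $1$ when $x_i$ has weight $\frac1{n+1}$ and $z$ has weight $\frac n{n+1}$. It is therefore a fibration with finite monodromy over $\Gm$. In this situation the monodromic Hodge structure of \cite[\S\S2--5]{SY} is the fiber at $1$, namely
\[
H=\rH^{k+1}\bigl(\bb{A}^{k+1},f^{-1}(1)\bigr)=\rH^k\bigl(f^{-1}(1)\bigr),
\]
with its decomposition into eigenspaces $H_\lambda$ of the monodromy around $0$; compare also \cite[Thm.\,1.1.1]{QZ}. By the conventions of \cite[\S2]{SY}, the weights on $H_\lambda$ are raised by one for $\lambda\neq1$, and for $\beta\in\bb{Q}$ one puts
\[
\gr_F^\beta H=\gr_F^{\lfloor\beta\rfloor}H_{\exp(2\pi i\beta)}.
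\]
With these conventions, Steenbrink's weighted form of Griffiths' theorem reads as follows.

\begin{thm}[Steenbrink \cite{Ste}]\label{thm:Steenbrink}
Let $f$ be a polynomial on $\bb{A}^{k+1}$ that is weighted homogeneous of degree $1$ for positive weights and has an isolated critical point at the origin. Grade $\Omega_f=\Omega^{k+1}/\rd f\wedge\Omega^k$ by giving each coordinate and its differential the same weight. Then $H=\rH^k(f^{-1}(1))$ is pure of weight $k+1$, and $\eta\mapsto\mathrm{Res}\bigl(\eta/(f-1)^{\lceil\alpha\rceil}\bigr)$ induces isomorphisms
\[
(\Omega_f)_\alpha\simeq\gr_F^{k+1-\alpha}H\qquad(\alpha\in\bb{Q}).
\]
\end{thm}

These maps commute with any permutation of the variables that preserves $f$ and the weights.

\section{Counting results}\label{sec:count}

In this section $m\geq2$ and $k\geq1$ are arbitrary, $d=(m-1)k$, $e=\lceil d/2\rceil$, and $\Sigma=\Sigma_m^k$. A function $\phi$ on $\mu_m^k$ or on $\Sigma$ has \emph{class} $i$ if $\phi(\zeta x)=\zeta^i\phi(x)$ for all $\zeta\in\mu_m$.

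Let $V$ be the space of symmetric functions on $\mu_m^k$. Let $V_i\subset V$ consist of the combinations of reduced monomials of degree $i$, and put
\[
A_i=V_i\oplus V_{i-m}\oplus V_{i-2m}\oplus\cdots.
\]
Thus $A_i$ consists of the symmetric functions of class $i$ that involve only reduced monomials of degree less than $i+m$. Multiplication by $\ell$ maps $A_i$ to $A_{i+1}$.

The dimension of $V_i$ is the number of multisets of $k$ elements of $\{0,\dots,m-1\}$ with sum $i$. This is the coefficient of $t^ix^k$ in $\prod_{j=0}^{m-1}(1-t^jx)^{-1}$. Comparing with \eqref{eq:c}, we get
\begin{equation}\label{eq:dimA}
\dim A_i-\dim A_{i-1}=c_m(i,k).
\end{equation}

The next two lemmas are trivial when $\Sigma$ is empty, since $\ell$ is then nowhere zero.

\begin{lem}\label{lem:injective}
Multiplication by $\ell$ is injective on $A_i$ for $i\leq d/2$.
\end{lem}

\begin{proof}
The map $x_1^{a_1}\cdots x_k^{a_k}\mapsto v_{a_1}\cdots v_{a_k}$ on reduced monomials identifies $V$ with the forms of degree $k$ in variables $v_0,\dots,v_{m-1}$. Write $\partial_j=\partial/\partial v_j$ and
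\[
N=\sum_{j=0}^{m-2}v_{j+1}\partial_j,\qquad R=v_0\partial_{m-1},\qquad N'=\sum_{j=1}^{m-1}j(m-j)\,v_{j-1}\partial_j.
\]
Multiplication by $\ell$ becomes $N+R$. Evaluating on the $v_j$ shows that $[N',R]=0$ and that $[N,N']$ acts on $V_i$ by $2i-d$. So $N$ and $N'$ are the raising and lowering operators of an action of $\mathfrak{sl}_2$, for which $V_i$ has weight $2i-d$.

Suppose that $\ell$ kills a nonzero $w=w_0+w_1+\cdots$, with $w_s\in V_{i-sm}$. After decreasing $i$, we may assume $w_0\neq0$. Then
\[
Nw_0=0,\qquad Rw_0+Nw_1=0.
\]
So $w_0$ is a highest weight vector of weight $2i-d\leq0$. Its weight must be $0$, and $N'w_0=0$. It follows that $Rw_0\in\ker N'\cap\operatorname{im}N=0$, that is, $\partial_{m-1}w_0=0$. Since $[\partial_{j+1},N]=\partial_j$, descending induction gives $\partial_jw_0=0$ for all $j$. This is impossible for a nonzero form of degree $k\geq1$.
\end{proof}

\begin{lem}\label{lem:nodes}
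The functions in $A_{e-m}$ that vanish on $\Sigma$ form a subspace of codimension $\delta_m^k$.
\end{lem}

\begin{proof}
An orbit of $\mu_m$ in $\Sigma/S_k$ carries a nonzero function of class $e$ exactly when the order of its stabilizer divides $e$. So the symmetric functions of class $e$ on $\Sigma$ form a space of dimension $\delta_m^k$. We show that $A_{e-m}$ maps onto it.

If not, there is a nonzero symmetric function $\phi$ of class $-e$ on $\mu_m^k$, supported on $\Sigma$, such that $\sum_x\phi(x)b(x)=0$ for all $b\in A_{e-m}$. Averaging over $S_k\times\mu_m$ shows that the same sum vanishes whenever $b$ is a reduced monomial of degree less than $e$.

The function $w=(x_1\cdots x_k)^{m-1}\phi$ is symmetric of class $d-e$. Its coefficient at a reduced monomial $\prod x_i^{a_i}$ is
\[
m^{-k}\sum_x\phi(x)\prod_ix_i^{m-1-a_i},
\]
which vanishes if $\sum a_i>d-e$. Hence $w\in A_{d-e}$. But $d-e\leq d/2$, and $\ell w=0$ because $w$ is supported on $\Sigma$. This contradicts Lemma~\ref{lem:injective}.
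\end{proof}

\section{Calculation of Hodge numbers}\label{sec:hodge}

\subsection{The case of Kloosterman moments}
We return to the notation of Section~\ref{sec:geometry}. Put $L'_{p-1}=L_{p-1}$ for $p<e$, and let $L'_{e-1}$ consist of the elements of $L_{e-1}$ that vanish on $\Sigma$.

\begin{prop}\label{prop:pole}
For $1\leq p\leq e$ there are $G$-equivariant isomorphisms
\[
\bb{H}^d(\tX,\cc{F}_p)\simeq\frac{g^{-p}L'_{p-1}\,\omega}{\rd\bigl(g^{1-p}L_{p-2}\otimes\Lambda^{d-1}\bigr)},
\]
under which $\cc{F}_{p-1}\subset\cc{F}_p$ induces the map given by inclusion of rational forms.
\end{prop}

\begin{proof}
\textbf{Step 1: allowing higher poles along $\tZ$.}
Let $\cc{P}_p$ be the complex of rational forms on $\tX$ whose nonzero terms are
\[
\cc{P}_p^{d-i}=\Omega_{\tX}^{d-i}(\log B)\bigl((p-i)\tZ-B\bigr)\qquad(0\leq i\leq p-1).
\]
The inclusion $\cc{F}_p\subset\cc{P}_p$ is a quasi-isomorphism, by the following classical argument of Griffiths and Deligne. Let $u$ be a local equation of $\tZ$. In $\cc{P}_p/\cc{P}_{p-1}$, the differential on the term with pole order $s$ is the exterior product with $-s\,\rd u/u$. Along $\tZ$, the form $\rd u$ is part of a basis of $\Omega^1_{\tX}(\log B)$. So this quotient is exact except at its first term, where the kernel is $\Omega_{\tX}^{d+1-p}(\log(B+\tZ))(-B)$. Thus $\cc{F}_p/\cc{F}_{p-1}\to\cc{P}_p/\cc{P}_{p-1}$ is a quasi-isomorphism, and we conclude by induction from $\cc{F}_0=\cc{P}_0=0$.

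\textbf{Step 2: pushing forward to $X$.}
In a chart $u_1=w_1$, $u_j=w_1w_j$ $(j\geq2)$ of the blow-up, the forms $\rd u_j/w_1$ $(1\leq j\leq d)$ are a basis of $\Omega^1(\log E)$. Hence
\[
\Omega^r_{\tX}(\log B)=\bigl(\pi^*\Omega_X^r(\log D)\bigr)(rE)=\Lambda^r\otimes\cc{O}_{\tX}(rE).
\]
Since $\tZ=\pi^*Z-2E$, this gives
\[
\cc{P}_p^{d-i}=\Lambda^{d-i}\otimes\pi^*\cc{O}_X\bigl((p-i)Z-D\bigr)\otimes\cc{O}_{\tX}(\nu_iE),\qquad\nu_i=d-1-2p+i\leq d-1.
\]
Let $\cc{I}$ be the ideal sheaf of $\Sigma$. For the blow-up of points on a smooth variety of dimension $d$, the complex $\mathrm{R}\pi_*\cc{O}(\nu E)$ is $\cc{I}^{-\nu}$ if $\nu<0$, and $\cc{O}_X$ if $0\leq\nu\leq d-1$. So $\mathrm{R}\pi_*\cc{P}_p$ is the complex with terms
\[
\Lambda^{d-i}\otimes\cc{I}^{\max(0,-\nu_i)}\bigl((p-i)Z-D\bigr).
\]
If $p<e$, then $\nu_i\geq0$ for all $i$, and no ideal occurs. If $p=e$ and $d$ is even, then $\nu_i=i-1$, and the only ideal is $\cc{I}$ in degree $d$.

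If $p=e$ and $d$ is odd, then $p\geq2$ and $\nu_i=i-2$. The ideals are $\cc{I}$ in degree $d-1$ and $\cc{I}^2$ in degree $d$. Enlarge them to $\cc{O}_X$ and $\cc{I}$. Since $g\in\cc{I}^2$ near $\Sigma$, the result is again a complex. In terms of numerators, its quotient by the original complex is
\[
\Lambda^{d-1}\otimes\cc{O}_X/\cc{I}\xrightarrow{\ (1-p)\,\rd g\wedge\ }\Lambda^d\otimes\cc{I}/\cc{I}^2.
\]
This map is bijective because the Hessian of $g$ is nondegenerate at each node. So the enlargement does not change the hypercohomology.

\textbf{Step 3: taking global sections.}
In every case we now have a complex that ends in degree $d$ and has no ideal in lower degrees. By Lemma~\ref{lem:toric}, its terms of degree less than $d$ have no higher cohomology. Its $\bb{H}^d$ is therefore the cokernel of the last differential on global sections. The same lemma identifies these sections with $g^{1-p}L_{p-2}\otimes\Lambda^{d-1}$ and $g^{-p}L'_{p-1}\omega$.
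\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kl}]
By Hodge symmetry it suffices to compute $\gr_F^{d+1-p}M$ for $p\leq e$. It is zero for $p\leq0$, by Proposition~\ref{prop:residue} and $\cc{F}_0=0$.

Let $1\leq p\leq e$. For an invariant vector field $\xi$ and $b\in L_{p-2}$, we have $\xi b\in L_{p-2}$ and
\[
\rd\bigl(b\,g^{1-p}\,\iota_\xi\omega\bigr)=\bigl(g\,\xi b-(p-1)\,b\,\xi g\bigr)\,g^{-p}\omega.
\]
Propositions~\ref{prop:residue} and~\ref{prop:pole} therefore give
\[
\gr_F^{d+1-p}M\simeq\Bigl(\frac{L'_{p-1}}{gL_{p-2}+JL_{p-2}}\cdot g^{-p}\omega\Bigr)^\chi.
\]
A form $b\,g^{-p}\omega$ is $\chi$-isotypic exactly when $b$ is $S_k$-invariant and $b(\zeta y)=\zeta^pb(y)$ for $\zeta\in\mu_m$. By Lemma~\ref{lem:critical}, dividing by $JL_{p-2}$ amounts to restricting numerators to $\mu_m^k$, where $g=m\ell$. The symmetric functions of class $p$ in the image of $L_{p-1}$ form $A_{p-m}$, and those of class $p-1$ in the image of $L_{p-2}$ form $A_{p-m-1}$. Hence
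\[
\gr_F^{d+1-p}M\simeq
\begin{cases}
A_{p-m}/\ell A_{p-m-1}&\text{if }p<e,\\
\{b\in A_{e-m}\mid b|_\Sigma=0\}/\ell A_{e-m-1}&\text{if }p=e.
\end{cases}
\]
By \eqref{eq:dimA} and Lemmas~\ref{lem:injective} and~\ref{lem:nodes}, the dimension is $c_m(p-m,k)$ in the first case and $c_m(e-m,k)-\delta_m^k$ in the second.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Kl}]
\textbf{1.} A multiset of $k$ elements of $\mu_m$ is a union of cosets of its stabilizer, so the order of the stabilizer divides $\gcd(k,m)$. If $\gcd(k,m)=1$, the action on multisets is thus free, and $\delta_m^k$ counts all orbits in $\Sigma/S_k$. The right-hand side of \eqref{eq:Qin} is $c_m(p-m,k)$, which gives the equivalence. If $m$ is a power of a prime $q$, then all elements of $\mu_m$ are congruent to $1$ modulo the prime of $\bb{Z}[\mu_m]$ above $q$. So a vanishing sum of $k$ of them forces $q\mid k$.

\textbf{2.} Here $e=k$, and $\Sigma_3^k/S_k$ is a single point with stabilizer $\mu_3$. So $\delta_3^k=1$. By \eqref{eq:c},
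\[
\sum_pc_3(p-3,k)\,t^p\equiv\frac{t^3}{(1-t^2)(1-t^3)}\pmod{t^{k+1}}.
\]
The coefficients on the right are $0,0,0,1,0,1$ for $p=0,\dots,5$, and they increase by $1$ when $p$ increases by $6$.
\end{proof}

\subsection{The case of Airy moments}
We use the notation of Section~\ref{subsec:Airy}, and that of Section~\ref{sec:count} with $m=n$.

\begin{proof}[Proof of Theorem~\ref{thm:Ai}]
\textbf{1.} The assertion about prime powers was shown in the proof of Corollary~\ref{cor:Kl}. The Jacobian ring of $f$ is $Q/\ell Q$, where
\[
Q=\bb{C}[x_1,\dots,x_k,z]/(x_1^n-z,\dots,x_k^n-z),\qquad\deg x_i=1,\quad\deg z=n.
\]
A critical point other than the origin has $z\neq0$, and rescaling it to $z=1$ gives a point of $\Sigma_n^k$. So Theorem~\ref{thm:Steenbrink} applies. In particular $H$ is pure, and its sign component is the Hodge realization of $\rM_n^k(\Ai)$.

For $b\in Q_p$, the form $b\,\rd z\wedge\rd x_1\wedge\dots\wedge\rd x_k$ has weight $\alpha=\frac{p+n+k}{n+1}$, and $S_k$ acts on $\rd z\wedge\rd x_1\wedge\dots\wedge\rd x_k$ by the sign. Hence
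\[
h^{\alpha,k+1-\alpha}=h^{k+1-\alpha,\alpha}=\dim(Q/\ell Q)_p^{S_k},
\]
and no other indices occur. The ring $Q$ is free over $\bb{C}[z]$ on the reduced monomials, so setting $z=1$ identifies $Q_p^{S_k}$ with $A_p$. As $\ell$ is nowhere zero on $\mu_n^k$, the dimension above is $\dim A_p-\dim A_{p-1}=c_n(p,k)$. It vanishes for $p<0$. The symmetry $\alpha\leftrightarrow k+1-\alpha$ exchanges $p$ and $nk-n-k+1-p$, so it also vanishes for $p>nk-n-k+1$.

\textbf{2.} Let $P(t)=\sum_i(\dim V_i)\,t^i$, and put $\rho=P(1)=\binom{n+k-1}{k}$ and $s=\#(\Sigma_n^k/S_k)$. For $\zeta\in\mu_n\setminus\{1\}$, the value $P(\zeta)$ is the trace of $\zeta$ on $V$. It is zero because $\mu_n$ acts freely on $\mu_n^k/S_k$. So $\sum_pc_n(p,k)t^p=P(t)/(1+t+\dots+t^{n-1})$ is a polynomial of degree $nk-n-k+1$, and its coefficients add up to $\rho/n$.

On the other hand, the de Rham realization of $\rM_n^k(\Ai)$ is a subspace of $\rH^1_{\mathrm{dR}}(\bb{A}^1,\Sym^k\Ai_n)$, where $\Ai_n$ is the Airy connection of rank $n$, and $\Sym^k\Ai_n$ is irreducible of rank $\rho$ \cite[\S6]{SY}. Up to a common constant factor, the exponents of $\Ai_n$ at infinity are $\zeta z^{(n+1)/n}$ for $\zeta\in\mu_n$. Thus $\Sym^k\Ai_n$ has slope $0$ with multiplicity $s$ and slope $\frac{n+1}n$ with multiplicity $\rho-s$. Its Euler characteristic on $\bb{A}^1$ is its rank minus its irregularity, so
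\[
\dim\rH^1_{\mathrm{dR}}(\bb{A}^1,\Sym^k\Ai_n)=\frac{n+1}n(\rho-s)-\rho=\frac{\rho-(n+1)s}n.
\]
This is less than $\rho/n$ when $s>0$. For $n=6$ and $k=5$, the two numbers are $35$ and $42$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba}
V.~V. Batyrev.
Variations of the mixed Hodge structure of affine hypersurfaces in algebraic tori.
\emph{Duke Math. J.}, 69:349--409, 1993.

\bibitem{CLS}
D.~A. Cox, J.~B. Little, and H.~K. Schenck.
\emph{Toric varieties}. Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem{DK}
V.~I. Danilov and A.~G. Khovanskii.
Newton polyhedra and an algorithm for computing Hodge--Deligne numbers.
\emph{Math. USSR-Izv.}, 29:279--298, 1987.

\bibitem{De}
P.~Deligne.
Th\'eorie de Hodge II, III.
\emph{Publ. Math. IH\'ES}, 40:5--57, 1971, and 44:5--77, 1974.

\bibitem{DSW}
A.~Dimca, M.~Saito, and L.~Wotzlaw.
A generalization of Griffiths' theorem on rational integrals, II.
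\emph{Michigan Math. J.}, 58:603--625, 2009.

\bibitem{FSY}
J.~Fres\'an, C.~Sabbah, and J.-D. Yu.
Hodge theory of Kloosterman connections.
\emph{Duke Math. J.}, 171(8):1649--1747, 2022.

\bibitem{FW05}
L.~Fu and D.~Wan.
$L$-functions for symmetric products of Kloosterman sums.
\emph{J. Reine Angew. Math.}, 589:79--103, 2005.

\bibitem{FW08}
L.~Fu and D.~Wan.
Trivial factors for $L$-functions of symmetric products of Kloosterman sheaves.
\emph{Finite Fields Appl.}, 14(2):549--570, 2008.

\bibitem{Gr}
P.~A. Griffiths.
On the periods of certain rational integrals I, II.
\emph{Ann. of Math. (2)}, 90:460--541, 1969.

\bibitem{HS}
C.~D. Haessig and S.~Sperber.
Symmetric power $L$-functions of the hyper-Kloosterman family.
arXiv:2402.13051.

\bibitem{LL}
T.~Y. Lam and K.~H. Leung.
On vanishing sums of roots of unity.
\emph{J. Algebra}, 224:91--109, 2000.

\bibitem{MP}
M.~Musta\c{t}\u{a} and M.~Popa.
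Hodge ideals.
\emph{Mem. Amer. Math. Soc.}, 262(1268), 2019.

\bibitem{PS}
C.~A.~M. Peters and J.~H.~M. Steenbrink.
\emph{Mixed Hodge structures}. Springer, 2008.

\bibitem{Qin}
Y.~Qin.
Hodge numbers of motives attached to Kloosterman and Airy moments.
arXiv:2302.05365. Our references are to the arXiv version.

\bibitem{QZ}
Y.~Qin and D.~Zhang.
Classical and irregular Hodge numbers.
arXiv:2603.06040.

\bibitem{SY}
C.~Sabbah and J.-D. Yu.
Hodge properties of Airy moments.
\emph{Tunis. J. Math.}, 5(2):215--271, 2023.

\bibitem{Sta}
A.~Stapledon.
Representations on the cohomology of hypersurfaces and mirror symmetry.
\emph{Adv. Math.}, 226:5268--5297, 2011.

\bibitem{Ste}
J.~Steenbrink.
Intersection form for quasi-homogeneous singularities.
\emph{Compositio Math.}, 34(2):211--223, 1977.

\end{thebibliography}

\end{document}
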